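\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\mun}{\mu_{\mathrm{norm}}}

\begin{document}

\title[The Beltr\'an--Lizarte polynomials are well conditioned]
{A short proof that the Beltr\'an--Lizarte polynomials are well conditioned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shub and Smale asked in 1993 for explicit polynomials of degree $N$ with
condition number at most $N$. For $N=4M^2$, Beltr\'an and Lizarte gave a closed
formula and proved the bound $\min(N,(19/2)\sqrt{N+1})$, using a series of
potential estimates on the sphere and a computer for the first degrees. We
derive their theorem from two short lemmas of one--variable calculus. No
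computer is needed, and the constant $19/2$ improves to $\sqrt{15}$.
\end{abstract}

\keywords{Condition number, polynomials, Bombieri--Weyl norm}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
The normalized condition number $\mun$ of Shub and Smale \cite{SS1} measures how
far the zeros of a polynomial move when its coefficients are slightly perturbed.
A random polynomial of degree $N$ has $\mun\leqslant N$ with probability at least
$1/2$, see \cite{SS2,SS3}, but examples proved hard to write down.

\begin{problem}[Shub and Smale \cite{SS3}]\label{prob}
For each $N$, exhibit a polynomial $P$ of degree $N$ with $\mun(P)\leqslant N$.
\end{problem}

Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a \cite{BEMO} showed that the least
possible condition number has order $\sqrt N$, and attained this order with an
explicit sequence. Their constant is not computed, so their solution of
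Problem~\ref{prob} relies on a search for an unspecified finite set of degrees.
Beltr\'an and Lizarte \cite{BL} then found a simpler formula that works for every
degree of the form $4M^2$. The purpose of this note is to give a short,
self--contained proof of their theorem.

\subsection{Main result}

\begin{theorem}\label{th:main}
For an integer $M\geqslant1$, put $N=4M^2$, $r_j=4j$ and $h_j=1-4j^2/N$
$(1\leqslant j\leqslant M)$. With $\rho(h)=\sqrt{(1+h)/(1-h)}$, let
\[
P_N(z)=(z^{r_M}-1)\prod_{j=1}^{M-1}
\bigl(z^{r_j}-\rho(h_j)^{r_j}\bigr)\bigl(z^{r_j}-\rho(h_j)^{-r_j}\bigr).
\]
Then
\[
\mun(P_N)\leqslant\min\bigl(N,\sqrt{15(N+1)}\bigr).
\]
\end{theorem}

The main theorem of \cite{BL} is this statement with $19/2$ in place of
$\sqrt{15}$. The smaller constant also lowers the value $5.647\ldots$ obtained
there for the following limit.

\begin{corollary}\label{cor}
If $\alpha_N$ is the infimum of $\mun$ over the polynomials of degree $N$, then
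$\liminf_{N\to\infty}\alpha_N/\sqrt N\leqslant\sqrt{15}=3.872\ldots$
\end{corollary}

For a lower bound on this limit, see Etayo \cite{Etayo}. Like \cite{BL}, we only
treat the degrees $4M^2$.

\subsection{Relation to spherical points and to earlier proofs}
Under stereographic projection the zeros of $P_N$ become points equally spaced
along $2M-1$ parallels of the sphere, a type of configuration studied in
\cite{BE,BEMO}. Zeros placed symmetrically on concentric circles are also a
standard way to imitate a radial weight in function theory, see for example
\cite{BDK}.

The only earlier proof for $P_N$ that we know of is the one in \cite{BL}, which
follows the plan of \cite{BEMO}. It compares the logarithmic potential of the
points with that of the parallels, and each parallel with a spherical band
around it. This requires separate estimates inside and outside a band, bounds for
several auxiliary sums, and a computer verification for $M\leqslant4$.

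We keep two ideas from those papers: to bound separately the numerator and the
denominator of the condition number, and to replace the zeros on each circle by
their average. The rest is different. The bands disappear, because the averaged
potential can be compared with its own value at the equator by an integration by
parts, in the manner of the Euler--Maclaurin formula. The errors made in
averaging are all controlled by one inequality.

\subsection{Condition number of polynomials}
Let $f(z)=\sum_{n=0}^Nc_nz^n$ have degree $N$, and let $F(u,v)=v^Nf(u/v)$. The
Bombieri--Weyl norm of $f$ and the condition number at a zero $\zeta$ are
defined by
\[
\|f\|^2=\sum_{n=0}^N\binom Nn^{-1}|c_n|^2,\qquad
\mun(f,\zeta)=\frac{\sqrt N\,\|f\|\,\|(\zeta,1)\|^{N-1}}{|DF(\zeta,1)\nu|},
\]
where $\nu\in\mathbb C^2$ is a unit vector orthogonal to $(\zeta,1)$. The largest
of these numbers over the zeros of $f$ is $\mun(f)$. Since
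$DF(\zeta,1)=f'(\zeta)(1,-\zeta)$ and we may take
$\nu=(1,-\bar\zeta)/\sqrt{1+|\zeta|^2}$, we get the well--known expression (see
\cite{Bel})
\begin{equation}\label{eq:mu}
\mun(f,\zeta)^2=\frac{N\,\|f\|^2}{|f'(\zeta)|^2\,(1+|\zeta|^2)^{2-N}}.
\end{equation}

\subsection{An integral formula for the norm and idea of the proof}
For $0<t<1$ and $s=\sqrt{t/(1-t)}$, Parseval's identity gives
\[
A_f(t):=\frac1{2\pi}\int_0^{2\pi}
\frac{|f(se^{i\theta})|^2}{(1+s^2)^N}\,d\theta
=\sum_{n=0}^N|c_n|^2t^n(1-t)^{N-n}.
\]
Integrating term by term with Euler's beta integral, we recover the classical
formula
\begin{equation}\label{eq:norm}
\|f\|^2=(N+1)\int_0^1A_f(t)\,dt.
\end{equation}

Now $P_N$ is a product of binomials. Let $T$ be the radial function obtained from
$|P_N(z)|^2/(1+|z|^2)^N$ by keeping only the larger term of each binomial. We
show that:
\begin{enumerate}
\item[(A)] In the unit disk, $T$ lies between $1$ and $e^2/|z|$ times its value
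on the unit circle.
\item[(B)] Except in the binomial whose zeros are nearest, the discarded terms
are relatively small.
\end{enumerate}
These two facts bound the numerator of \eqref{eq:mu} from above and its
denominator from below, in both cases by a multiple of the value of $T$ on the
unit circle. That value cancels and never has to be estimated.

\subsection*{Organization of the paper}
Section~\ref{sec:zeros} fixes the notation, and Section~\ref{sec:lemmas} proves
(A) and (B). The numerator and the denominator are bounded in
Sections~\ref{sec:num} and~\ref{sec:den}, and Section~\ref{sec:final} concludes.

\section{Description of the zeros of $P_N$}\label{sec:zeros}

We label the circles centered at the origin by a parameter $x\in(0,2M)$, so that
the zeros of $P=P_N$ lie on the circles with integer label. Circle $x$ has radius
$s=s(x)$, where
\[
s(x)=\frac{x}{\sqrt{2M^2-x^2}}\quad(0<x\leqslant M),\qquad s(2M-x)=\frac1{s(x)}.
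\]
Thus $s$ is increasing and $s(M)=1$. For $0<x\leqslant M$ we also write
$t=t(x)=x^2/(2M^2)\in(0,1/2]$, and then
\begin{equation}\label{eq:st}
\frac{s^2}{1+s^2}=t,\qquad \frac{s'}{s}=\frac1{x(1-t)}.
\end{equation}

Let $a(x)=\min(x,2M-x)$, and put $s_j=s(j)$ and $r_j=4a(j)$ for
$1\leqslant j\leqslant 2M-1$. Below, $j$ always runs over this range. For
$j\leqslant M$ we have $s_j=1/\rho(h_j)$ and $s_{2M-j}=\rho(h_j)$, so
\[
P(z)=\prod_j\bigl(z^{r_j}-s_j^{r_j}\bigr).
\]
Pairing the factors $j$ and $2M-j$ shows that $z^NP(1/z)=-P(z)$. Hence
$A_P(1-t)=A_P(t)$ and, by \eqref{eq:mu}, $\mun(P,1/\zeta)=\mun(P,\zeta)$ at every
zero $\zeta$. It will therefore be enough to work with $0<x\leqslant M$.

Define
\[
T(x)=\frac{\prod_j\max(s,s_j)^{2r_j}}{(1+s^2)^N},\qquad
q_j(x)=\left(\frac{\min(s,s_j)}{\max(s,s_j)}\right)^{r_j}.
\]
For $|z|=s(x)$, let $\omega_j(z)$ be $(z/s_j)^{r_j}$ if $x\leqslant j$ and
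$(s_j/z)^{r_j}$ otherwise. Taking the larger term out of each binomial gives
\begin{equation}\label{eq:factor}
\frac{|P(z)|^2}{(1+s^2)^N}=T(x)\prod_j|1-\omega_j(z)|^2,
\qquad |\omega_j(z)|=q_j(x)\leqslant1.
\end{equation}

\section{Two comparison lemmas}\label{sec:lemmas}

\begin{lemma}[Comparison with the unit circle]\label{lem:A}
For $0<x\leqslant M$,
\[
T(M)\leqslant T(x)\leqslant\frac{e^2}{s(x)}\,T(M).
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor x\rfloor$. Between consecutive integers, $T$ is a constant
multiple of $s^{2n}/(1+s^2)^N$ with $n=r_1+\dots+r_k=2k(k+1)$. By \eqref{eq:st}
and $Nt=2x^2$,
\[
(\log T)'=(2n-2Nt)\frac{s'}{s}=\frac{4\bigl(k(k+1)-x^2\bigr)}{x(1-t)}=w\,\phi',
\]
where
\[
w(x)=\frac{x}{1-t},\qquad \phi(x)=\frac{4(x-k)(k+1-x)}{x}.
\]
The function $w$ is smooth, positive and increasing. The function $\phi$ is
continuous on $(0,M]$, vanishes at the integers, and satisfies
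$0\leqslant\phi(x)\leqslant1/x$. Since $T$ is continuous, integration by parts
gives
\[
\log\frac{T(x)}{T(M)}=-\int_x^Mw\phi'\,dy=w(x)\phi(x)+\int_x^Mw'\phi\,dy\geqslant0.
\]
For the upper bound, replace $\phi(y)$ by $1/y$ and integrate by parts back:
\[
\log\frac{T(x)}{T(M)}\leqslant\frac{w(x)}x+\int_x^M\frac{w'(y)}y\,dy
=\frac{w(M)}M+\int_x^M\frac{w(y)}{y^2}\,dy=2-\log s(x).
\]
The last step uses $w(M)=2M$ and $w(y)/y^2=s'(y)/s(y)$.
\end{proof}

\begin{lemma}[Comparison of the two terms of a binomial]\label{lem:B}
Let $0<x\leqslant M$ and let $k$ be a positive integer nearest to $x$. Then
$\sum_{j\neq k}q_j(x)\leqslant1/3$. If $x=k$, the sum is at most $1/6$.
\end{lemma}

\begin{proof}
By \eqref{eq:st} and the symmetry of $s$, for all $y\in(0,2M)$ we have
\[
(\log s)'(y)\geqslant\frac1{a(y)}\geqslant\frac1{a(j)+|y-j|}.
\]
Integrating between $j$ and $x$, and writing $d=|x-j|$, we get
$|\log(s(x)/s_j)|\geqslant\log(1+d/a(j))$. As $r_j=4a(j)$ and $a(j)\geqslant1$,
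Bernoulli's inequality yields
\[
q_j(x)\leqslant\bigl(1+d/a(j)\bigr)^{-4a(j)}\leqslant(1+d)^{-4}.
\]
List the indices $j\neq k$ by increasing distance to $x$. The $i$th distance is
at least $i/2$, because $i+1$ distinct integers span a length at least $i$. When
$x=k$, the distances are positive integers, each occurring at most twice. Using
$\sum_{m\geqslant1}m^{-4}=\pi^4/90<13/12$, the sum is bounded in the two cases by
\[
\sum_{i\geqslant1}\Bigl(1+\frac i2\Bigr)^{-4}=16\sum_{m\geqslant3}m^{-4}<\frac13
\qquad\text{and}\qquad 2\sum_{m\geqslant2}m^{-4}<\frac16.\qedhere
\]
\end{proof}

\section{The numerator of the condition number}\label{sec:num}

\begin{prop}\label{prop:num}
We have $\|P\|^2\leqslant82\,(N+1)\,T(M)$.
\end{prop}

\begin{proof}
Take $x$ and $k$ as in Lemma~\ref{lem:B}, and average \eqref{eq:factor} over the
circle $|z|=s(x)$. The factors with $j\neq k$ have product at most
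$\prod_{j\neq k}(1+q_j)^2\leqslant e^{2/3}$, and the mean of $|1-\omega_k|^2$ is
$1+q_k^2\leqslant2$. By Lemma~\ref{lem:A} and $s\geqslant\sqrt t$,
\[
A_P(t)\leqslant2e^{2/3}\,T(x)\leqslant2e^{8/3}\,T(M)\,t^{-1/2},
\qquad 0<t\leqslant1/2.
\]
Now \eqref{eq:norm} and the symmetry of $A_P$ give
\[
\frac{\|P\|^2}{N+1}=2\int_0^{1/2}A_P(t)\,dt\leqslant4\sqrt2\,e^{8/3}\,T(M),
\]
and $4\sqrt2\,e^{8/3}<5.66\cdot14.4<82$.
\end{proof}

\section{The denominator of the condition number}\label{sec:den}

\begin{prop}\label{prop:den}
If $P(\zeta)=0$ and $|\zeta|\leqslant1$, then
\[
|P'(\zeta)|^2(1+|\zeta|^2)^{2-N}\geqslant\frac{50}9\,N\,T(M).
\]
\end{prop}

\begin{proof}
The point $\zeta$ is a zero of the $k$th binomial for some $k\leqslant M$, and
the derivative of that binomial at $\zeta$ has modulus $r_ks_k^{r_k-1}$. Treating
the other binomials as in \eqref{eq:factor},
\[
|P'(\zeta)|^2(1+s_k^2)^{2-N}
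=\frac{r_k^2(1+s_k^2)^2}{s_k^2}\cdot T(k)\cdot\prod_{j\neq k}|1-\omega_j(\zeta)|^2.
\]
By \eqref{eq:st}, the first factor on the right is at least $r_k^2/t(k)=8N$. By
Lemma~\ref{lem:A}, the second is at least $T(M)$. By Lemma~\ref{lem:B}, the third
is at least $\bigl(1-\sum_{j\neq k}q_j(k)\bigr)^2\geqslant25/36$.
\end{proof}

\section{Proof of the main results}\label{sec:final}

By symmetry we need only consider zeros with $|\zeta|\leqslant1$. Substituting
Propositions~\ref{prop:num} and~\ref{prop:den} in \eqref{eq:mu}, we obtain for
every $M\geqslant1$
\[
\mun(P_N)^2\leqslant\frac{9\cdot82}{50}\,(N+1)<15(N+1).
\]
If $M\geqslant2$, then $15\leqslant N-1$ and so $15(N+1)<N^2$. If $M=1$, then
$P_4=z^4-1$ and \eqref{eq:mu} gives $\mun(P_4)=\sqrt2<4$. This proves
Theorem~\ref{th:main}, and Corollary~\ref{cor} follows by letting $M\to\infty$.
\qed

\end{document}
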